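\documentclass[12pt]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newcommand{\go}{G^{(0)}}
\newcommand{\CG}{\mathscr{C}(G)}
\newcommand{\HH}{\mathscr{H}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The I-norm bound for \'etale groupoids]{A partition of unity approach to the I-norm bound for \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every Hilbert space representation of Connes' $*$-algebra of an \'etale groupoid is contractive for the I-norm. The unit space is locally compact and Hausdorff, but the groupoid need be neither Hausdorff nor second countable. The proof uses two partitions of unity on the unit space and the Cauchy--Schwarz inequality, and involves no measure theory or disintegration. It applies equally to the Steinberg algebra of an ample groupoid, and it follows that the usual definitions of the full groupoid C*-algebra all agree.
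\end{abstract}

\subjclass[2020]{22A22, 46L05, 16S99}
\keywords{Groupoid C*-algebra, I-norm, non-Hausdorff groupoid, Steinberg algebra}

\maketitle

\section{Introduction}

The full C*-algebra of an \'etale groupoid $G$ is a completion of a convolution algebra $\CG$, due to Renault \cite{Ren80} for Hausdorff $G$ and to Connes \cite{Con82} in general. The norm is a supremum over representations, and authors differ on which representations to admit. One can ask for continuity in the inductive limit topology, or for boundedness in the I-norm \cite{Ren80, Pat99}, or, with Exel \cite{Exe08}, for nothing at all.

Clark and Zimmerman proved that the choice is immaterial for second countable $G$: every $*$-homomorphism $\pi:\CG\to B(\HH)$ is continuous in the inductive limit topology and I-norm bounded \cite[Theorem~6.1 and Corollary~6.6]{CZ}. They obtain continuity from four lemmas on rewriting elements of $\CG$, and then boundedness from Renault's disintegration theorem \cite[Theorem~7.8]{MW08}. The Hausdorff case, without countability, follows from work of Buss, Holkar and Meyer \cite{BHM18}. Bardadyn, Kwa\'sniewski and McKee \cite{BKM} removed both restrictions, allowed twists, and proved the finer estimate
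\begin{equation}\label{eq:main}
\|\pi(f)\|^2\leq \Big(\sup_{x\in\go}\sum_{s(\gamma)=x}|f(\gamma)|\Big)\Big(\sup_{x\in\go}\sum_{r(\gamma)=x}|f(\gamma)|\Big).
\end{equation}
They disintegrate $\pi$ over an inverse semigroup of bisections and extend it to an algebra of Borel functions. Recently Neshveyev \cite{Nes} gave a shorter route to the I-norm bound, through direct integrals and a disintegration theorem for groupoids covered by countably many open bisections. He also treats Steinberg algebras without countability assumptions.

In this paper we prove \eqref{eq:main} without disintegrating or extending $\pi$. Write $f$ as a sum of functions $f_i$ living on open bisections. The Cauchy--Schwarz inequality gives \eqref{eq:main} with $\sum_i|f_i|$ in place of $|f|$ on the right. If $G$ is Hausdorff we can arrange that $\sum_i|f_i|=|f|$, and we are done. In general some cancellation among the $f_i$ is unavoidable (Example~\ref{ex:snake}), but only the sums along fibres matter. Near a given unit, we merge the summands whose bisections coincide there, and we patch these local choices with a partition of unity. This makes the sums along source fibres almost optimal, and it \emph{never increases $\sum_i|f_i|$ at any point}. So we can repeat the step for range fibres without losing what we have gained.

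The theorems about representations below are thus known, and our contribution is the proof. Its main step, Proposition~\ref{prop:decomp}, is one we have not found in the literature, though its ingredients have precedents. Summands on overlapping bisections are merged in \cite[Lemmas~5.4 and~6.5]{CZ} to control uniform norms, and along a single fibre of a Hausdorff groupoid in \cite[Lemma~1.6]{CDRS}. The Cauchy--Schwarz step is a form of the classical estimate for integrated representations \cite[Section~II.1]{Ren80}; compare the use of H\"older's inequality in \cite[Section~5]{BKM}. None of these results is used in our proofs.

Section~\ref{sec:prelim} fixes notation. The proof of \eqref{eq:main} occupies Sections~\ref{sec:decomp} and~\ref{sec:bound}. In Section~\ref{sec:ample} we apply it to Steinberg algebras, and in Section~\ref{sec:same} we deduce that the various completions coincide.

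\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is an \'etale groupoid whose unit space $\go$ is locally compact and Hausdorff. Compact subsets of $G$ are not assumed to be Hausdorff. An \emph{open bisection} is an open set $U\subseteq G$ on which the source and range maps $s$ and $r$ are injective. Both maps then carry $U$ homeomorphically onto open subsets of $\go$. The open bisections form a basis for the topology, and $\go$ is one of them.

For an open Hausdorff set $U\subseteq G$, we extend the elements of $C_c(U)$ by zero to functions on $G$. These functions span $\CG$, which is a $*$-algebra under
\[
(f*g)(\gamma)=\sum_{\alpha\beta=\gamma}f(\alpha)g(\beta)\quad\text{and}\quad f^*(\gamma)=\overline{f(\gamma^{-1})}.
\]
We always write convolution with a $*$; all other products of functions are pointwise.

Recall that if open sets $V_1,\dots,V_n$ cover a compact subset $K$ of a locally compact Hausdorff space, then there are nonnegative $\rho_k\in C_c(V_k)$ with $\sum_k\rho_k=1$ on $K$ \cite[Theorem~2.13]{Rud87}. We call this a \emph{partition of unity on $K$}. Applying it inside each open Hausdorff set shows that every $f\in\CG$ has a decomposition in the following sense.

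\begin{definition}
A \emph{decomposition} of $f\in\CG$ is an expression $f=\sum_if_i$ as a finite sum, with $f_i\in C_c(U_i)$ for open bisections $U_i$. Its \emph{modulus} is the function $\sum_i|f_i|$.
\end{definition}

Suppose that a function $g$ vanishes off finitely many open bisections. For $x\in\go$ put
\[
s_*g(x)=\sum_{s(\gamma)=x}g(\gamma)\quad\text{and}\quad r_*g(x)=\sum_{r(\gamma)=x}g(\gamma),
\]
and define
\[
\|g\|_{I,s}=\big\|s_*|g|\big\|_\infty,\qquad \|g\|_{I,r}=\big\|r_*|g|\big\|_\infty,\qquad \|g\|_I=\max\{\|g\|_{I,s},\|g\|_{I,r}\}.
\]
The last of these is the \emph{I-norm}. On $\CG$ it is submultiplicative and invariant under the involution.

Let $U$ be an open bisection and $g\in C_c(U)$. Then $s_*g$ is $g\circ(s|_U)^{-1}$ extended by zero, so it lies in $C_c(\go)$ because $\go$ is Hausdorff. Likewise $r_*g\in C_c(\go)$. For $h\in C_c(\go)$, the convolution formula gives
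\begin{equation}\label{eq:conv}
g*h=(h\circ s)\,g\quad\text{and}\quad g*g^*=r_*(|g|^2).
\end{equation}

The following groupoid, the two-headed snake of \cite[Example~2.1]{CZ}, shows that we cannot hope for a modulus that is uniformly close to $|f|$.

\begin{example}\label{ex:snake}
Let $\go$ be the Cantor set. Adjoin one element $\gamma_1$ of order two with source and range $0$, in such a way that $B=(\go\setminus\{0\})\cup\{\gamma_1\}$ is an open bisection. Let $m$ be the modulus of any decomposition of $f=1_{\go}-1_B$. Then $s_*m$ is continuous, $s_*m(0)\geq2$, and $s_*m(y)=m(y)$ for units $y\neq0$. Hence $m(y)>1$ for all units $y\neq 0$ near $0$, although $f(y)=0$.
\end{example}

\section{Decompositions with little cancellation}\label{sec:decomp}

Every modulus $m$ of $f$ satisfies $m\geq|f|$. Our aim in this section is to show that, summed along fibres, $m$ need not have a much larger supremum.

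\begin{prop}\label{prop:decomp}
Let $f\in\CG$ and $\epsilon>0$. Then $f$ has a decomposition whose modulus $m$ satisfies
\[
\|m\|_{I,s}\leq\|f\|_{I,s}+\epsilon\quad\text{and}\quad\|m\|_{I,r}\leq\|f\|_{I,r}+\epsilon.
\]
\end{prop}

We obtain the two inequalities one at a time, using the next lemma.

\begin{lemma}\label{lem:merge}
Suppose that $f\in\CG$ has a decomposition with modulus $m$, and let $\epsilon>0$. Then $f$ has a decomposition with modulus $m'$ such that
\[
m'\leq m\ \text{ pointwise}\quad\text{and}\quad\|m'\|_{I,s}\leq\|f\|_{I,s}+\epsilon.
\]
The same holds with $r$ in place of $s$.
\end{lemma}

\begin{proof}
By symmetry we need only treat $s$. Let $f=\sum_if_i$ be the given decomposition, with $f_i\in C_c(U_i)$.

Fix $x\in\go$. Write $i\sim j$ if $U_i\cap s^{-1}(V)=U_j\cap s^{-1}(V)$ for some open neighbourhood $V$ of $x$ in $\go$. This is an equivalence relation. Let $\mathcal P_x$ be the set of classes, and put $f_P=\sum_{i\in P}f_i$ for $P\in\mathcal P_x$. Choose an open neighbourhood $V_x$ of $x$ so small that the open bisection $U_i\cap s^{-1}(V_x)$ depends only on the class $P$ of $i$, and call this bisection $W_{x,P}$. For $\rho\in C_c(V_x)$ and $i\in P$, the function $(\rho\circ s)f_i$ is continuous on $U_i$ with compact support inside $W_{x,P}$. Therefore
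\begin{equation}\label{eq:local}
(\rho\circ s)f_P\in C_c(W_{x,P})\quad\text{for all }\rho\in C_c(V_x).
\end{equation}
Taking $\rho=1$ near $x$, we see that $s_*|f_P|$ is continuous at $x$.

If $U_i$ and $U_j$ share a point of $s^{-1}(x)$, then $i\sim j$: take $V=s(U_i\cap U_j)$. So at each point of $s^{-1}(x)$ at most one $f_P$ is nonzero, and hence $\sum_Ps_*|f_P|(x)=s_*|f|(x)\leq\|f\|_{I,s}$. After shrinking $V_x$, which preserves \eqref{eq:local}, we have
\begin{equation}\label{eq:small}
\sum_{P\in\mathcal P_x}s_*|f_P|\leq\|f\|_{I,s}+\epsilon\quad\text{on }V_x.
\end{equation}

Now take a compact set $K\subseteq\go$ such that every $f_i$ vanishes off $s^{-1}(K)$. Cover $K$ by finitely many of the sets $V_x$, say those with $x\in F$, and let $\rho_x\in C_c(V_x)$, $x\in F$, be a partition of unity on $K$. By \eqref{eq:local},
\[
f=\sum_{x\in F}\,\sum_{P\in\mathcal P_x}(\rho_x\circ s)f_P
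\]
is a decomposition. By the triangle inequality, its modulus satisfies
\[
m'=\sum_{x\in F}(\rho_x\circ s)\sum_{P\in\mathcal P_x}|f_P|\leq\sum_{x\in F}(\rho_x\circ s)\,m=m.
\]
Finally, $s_*m'=\sum_{x\in F}\rho_x\sum_{P\in\mathcal P_x}s_*|f_P|$ vanishes off $K$, and is at most $\|f\|_{I,s}+\epsilon$ on $K$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomp}]
Apply Lemma~\ref{lem:merge} for $s$ to any decomposition of $f$, and then apply it for $r$ to the result. The second application does not increase the modulus, so the estimate from the first still holds.
\end{proof}

\section{Every $*$-homomorphism is I-norm contractive}\label{sec:bound}

We now come to the main theorem. Here and below $\HH$ is an arbitrary Hilbert space, and $*$-homomorphisms may be degenerate.

\begin{thm}\label{thm:main}
Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space, and let $\pi:\CG\to B(\HH)$ be a $*$-homomorphism. Then for all $f\in\CG$,
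\[
\|\pi(f)\|\leq\|f\|_{I,s}^{1/2}\,\|f\|_{I,r}^{1/2}\leq\|f\|_I.
\]
\end{thm}

Given Proposition~\ref{prop:decomp}, we only need to bound $\pi(f)$ in terms of a modulus.

\begin{lemma}\label{lem:CS}
Let $\pi:\CG\to B(\HH)$ be a $*$-homomorphism. If $f\in\CG$ has a decomposition with modulus $m$, then $\|\pi(f)\|^2\leq\|m\|_{I,s}\|m\|_{I,r}$.
\end{lemma}

\begin{proof}
We first recall why $\|\pi(h)\|\leq\|h\|_\infty$ for nonnegative $h\in C_c(\go)$, arguing as in \cite[Lemma~2.1]{Nes}. We may assume that $\|h\|_\infty=1$. Then $\pi(h)-\pi(h)^2=\pi\big(\sqrt{h-h^2}\,\big)^2\geq0$, so the self-adjoint operator $\pi(h)$ has spectrum in $[0,1]$.

Let $f=\sum_if_i$ be the decomposition, with $f_i\in C_c(U_i)$. Put
\[
a_i=f_i/|f_i|^{1/2}\in C_c(U_i)\quad\text{and}\quad b_i=s_*(|f_i|^{1/2})\in C_c(\go),
\]
where $a_i=0$ wherever $f_i=0$. By \eqref{eq:conv} we have $f_i=a_i*b_i$, $a_i*a_i^*=r_*|f_i|$ and $b_i^**b_i=s_*|f_i|$. For unit vectors $\xi,\eta\in\HH$, the Cauchy--Schwarz inequality gives
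\begin{align*}
|\langle\pi(f)\xi,\eta\rangle|^2&=\Big|\sum_i\langle\pi(b_i)\xi,\pi(a_i^*)\eta\rangle\Big|^2\leq\Big(\sum_i\|\pi(b_i)\xi\|^2\Big)\Big(\sum_i\|\pi(a_i^*)\eta\|^2\Big)\\
&=\langle\pi(s_*m)\xi,\xi\rangle\,\langle\pi(r_*m)\eta,\eta\rangle\leq\|s_*m\|_\infty\|r_*m\|_\infty.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $\epsilon>0$, Proposition~\ref{prop:decomp} and Lemma~\ref{lem:CS} give
\[
\|\pi(f)\|^2\leq(\|f\|_{I,s}+\epsilon)(\|f\|_{I,r}+\epsilon).\qedhere
\]
\end{proof}

As in \cite{MW08, CZ}, a net $(f_n)$ converges to $f$ in the \emph{inductive limit topology} if $f_n\to f$ uniformly and the $f_n$ eventually vanish off a fixed compact set. A map is continuous in this topology if it takes such nets to convergent nets, with the expected limit.

\begin{cor}\label{cor:ILT}
Every $*$-homomorphism $\pi:\CG\to B(\HH)$ is continuous in the inductive limit topology.
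\end{cor}

\begin{proof}
Suppose that $f_n\to f$ uniformly and that the $f_n$ eventually vanish off a compact set $K$. Then $f$ also vanishes off $K$. If $k$ open bisections cover $K$, then each fibre of $s$ or $r$ meets $K$ in at most $k$ points. So eventually $\|\pi(f_n)-\pi(f)\|\leq\|f_n-f\|_I\leq k\|f_n-f\|_\infty$.
\end{proof}

\begin{remark}
Twists, which are allowed in \cite{BKM, Nes}, cost nothing extra. For sections of a Fell line bundle over $G$, read $|f|$ as the fibrewise norm. We have applied $s_*$ and $r_*$ only to nonnegative functions, and \eqref{eq:conv} still holds, so the proofs above are unchanged.
\end{remark}

\section{Ample groupoids}\label{sec:ample}

Suppose now that $G$ is \emph{ample}, meaning that the compact open bisections form a basis. Their characteristic functions span a $*$-subalgebra $A(G)$ of $\CG$, the \emph{Steinberg algebra} \cite{Ste10}. The following result contains \cite[Proposition~5.2 and Corollary~5.6]{CZ}.

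\begin{thm}\label{thm:ample}
Let $G$ be an ample groupoid with Hausdorff unit space, and let $\pi:A(G)\to B(\HH)$ be a $*$-homomorphism. Then $\|\pi(f)\|^2\leq\|f\|_{I,s}\|f\|_{I,r}$ for all $f\in A(G)$, and $\pi$ is continuous in the inductive limit topology.
\end{thm}

\begin{proof}
We check that the proof of Theorem~\ref{thm:main} never leaves $A(G)$. For an open bisection $U$, let $A(U)$ be the set of locally constant functions in $C_c(U)$. Such a function has finitely many nonzero values, each taken on a compact open subset of $U$. Hence $A(U)\subseteq A(G)$, and $s_*$ and $r_*$ map $A(U)$ into $A(\go)$.

Each $f\in A(G)$ has a decomposition with $f_i\in A(U_i)$. In the proof of Lemma~\ref{lem:merge}, shrink each $V_x$ to be compact open. Enumerate $F$ as $x_1,\dots,x_n$, and let $\rho_{x_k}$ be the characteristic function of the compact open set $V_{x_k}\setminus\bigcup_{l<k}V_{x_l}$. Then the new summands $(\rho_x\circ s)f_P$ lie in $A(W_{x,P})$. So Proposition~\ref{prop:decomp} yields a decomposition whose summands are again locally constant on their bisections.

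For such a decomposition, the functions in the proof of Lemma~\ref{lem:CS} satisfy $a_i\in A(U_i)$ and $b_i,s_*m,r_*m\in A(\go)$. Also $\sqrt{h-h^2}\in A(\go)$ whenever $h\in A(\go)$ and $0\leq h\leq1$. Thus that proof applies to $\pi$, and the estimate follows. Continuity follows from it as in Corollary~\ref{cor:ILT}.
\end{proof}

\begin{cor}\label{cor:extend}
Let $G$ be an ample groupoid with Hausdorff unit space. Then $A(G)$ is I-norm dense in $\CG$, and every $*$-homomorphism $A(G)\to B(\HH)$ extends uniquely to a $*$-homomorphism $\CG\to B(\HH)$.
\end{cor}

\begin{proof}
Let $U$ be an open bisection and $g\in C_c(U)$. The support of $g$ in $U$ lies in a compact open set $B\subseteq U$. By the Stone--Weierstrass theorem, $g$ is a uniform limit of elements of $A(B)$. The uniform norm and the I-norm agree on $C_c(B)$, so density follows. By Theorem~\ref{thm:ample}, a $*$-homomorphism on $A(G)$ extends by I-norm continuity to a $*$-homomorphism on $\CG$. By Theorem~\ref{thm:main}, every extension is I-norm continuous, which gives uniqueness.
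\end{proof}

\section{Comparing the constructions}\label{sec:same}

\noindent\textbf{The reduced C*-algebra.} The left regular representation $\lambda$ of $\CG$ acts by convolution on $\bigoplus_{x\in\go}\ell^2(s^{-1}(x))$, and is an injective $*$-homomorphism. If $G$ is ample, Theorem~\ref{thm:main} and Corollary~\ref{cor:extend} show that $\lambda(A(G))$ and $\lambda(\CG)$ have the same closure. So both algebras give the same reduced C*-algebra.

\medskip

\noindent\textbf{The full C*-algebra.} We finish with \cite[Theorem~7.1]{CZ}, without its countability hypothesis. For $i=1,2,3,4$, let $\|f\|_i$ be the supremum of $\|\pi(f)\|$ as $\pi$ ranges over the following classes of $*$-homomorphisms into the bounded operators on Hilbert spaces:
\begin{itemize}
\item for $i=1$, all those defined on $A(G)$, where $G$ is ample;
\item for $i=2$, all those defined on $\CG$;
\item for $i=3$, those on $\CG$ that are continuous in the inductive limit topology;
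\item for $i=4$, those on $\CG$ that are I-norm bounded.
\end{itemize}
These suprema are at most $\|f\|_I$ by Theorems~\ref{thm:main} and~\ref{thm:ample}. They are C*-norms because $\lambda$ is injective.

\begin{thm}\label{thm:same}
Let $G$ be an \'etale groupoid with locally compact Hausdorff unit space.
\begin{enumerate}
\item The norms $\|\cdot\|_2$, $\|\cdot\|_3$ and $\|\cdot\|_4$ on $\CG$ are equal.
\item If $G$ is ample, then the inclusion $A(G)\subseteq\CG$ extends to an isomorphism of $\overline{A(G)}^{\|\cdot\|_1}$ onto $\overline{\CG}^{\|\cdot\|_i}$ for $i=2,3,4$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main} and Corollary~\ref{cor:ILT}, the classes defining the norms in (1) are the same. For (2), Corollary~\ref{cor:extend} says that the $*$-homomorphisms on $A(G)$ are exactly the restrictions of those on $\CG$. Hence $\|\cdot\|_1=\|\cdot\|_2$ on $A(G)$. Since $\|\cdot\|_2\leq\|\cdot\|_I$, the same corollary shows that $A(G)$ is dense in $\CG$ for $\|\cdot\|_2$.
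\end{proof}

\end{document}
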